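\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Categorical $\mathfrak{sl}_2$-actions on highest weight categories: structure theory without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\NH}{\mathsf{NH}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\begin{document}
\begin{abstract}
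We show that the combinatorial axioms in Losev's definition of a highest weight
$\sl_2$-categorification are superfluous. A categorical $\sl_2$-action on a highest weight category is
filtered by basic categorifications if and only if the functors $E,F$ preserve standardly filtered objects and
act on the standard basis by mutually transposed matrices. Nothing is assumed about the poset.
Under a mild finiteness assumption, both conditions hold whenever the category has a duality commuting with $E$.
Consequently, Losev's description of minimal projective resolutions of standard objects applies to all such
actions, over any field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{L1,L2} Losev singled out a class of categorical $\sl_2$-actions, in the sense of Chuang and Rouquier
\cite{CR}, on highest weight categories. The principal results of \cite{L2} say that a member of this class
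is filtered by \emph{basic} categorifications, which categorify $(\Q^2)^{\otimes n}$, and that in a basic categorification
the groups $\Ext^i(\Delta(t),L(s))$ are given by a cup diagram rule. The class is defined by
combinatorial requirements. The poset must come divided into \emph{families}, each identified with some $\{+,-\}^n$
so that the standard basis becomes the monomial basis. The order must agree with the dominance order on each family.
Finally, the poset must carry a \emph{hierarchy}, an iterated system of splittings that controls how different families
are placed relative to each other. Later work went much further for a single tensor product: Losev and Webster
\cite{LW}, and Brundan, Losev and Webster \cite{BLW}, proved that tensor product categorifications are unique.
There too the poset, its order and the action on standard objects are prescribed by the axioms.

In this paper we derive all of this combinatorics from two intrinsic conditions. Let $\Cat$ be a highest weight category with a
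categorical $\sl_2$-action. Suppose that $E,F$ preserve standardly filtered objects, and that the multiplicity of $\Delta(\mu)$
in $E\Delta(\lambda)$ equals that of $\Delta(\lambda)$ in $F\Delta(\mu)$. A priori these multiplicities could be large, and
even if they define cubes, different cubes could be interlaced in the highest weight order. Theorem \ref{Thm:main} says that
neither happens: $\Cat$ is filtered by basic categorifications. The two conditions are also necessary, and the second does not follow from the first.
We then show, in Theorem \ref{Thm:duality}, that both are automatic if $\Cat$ has a duality commuting with $E$ and satisfies a mild
finiteness condition, for example, has finitely many simples. So in the presence of such a duality one need not assume that the action has anything to do with the
highest weight structure. In either situation we obtain the cup diagram rule, Theorem \ref{Thm:ext}. Its last step is
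Losev's computation for basic categorifications, which we use and do not reprove.

The hardest point is to order the families. The proof in \cite{L2} is an induction on the hierarchy, which is not available to us.
We replace it by the following fact. Every family contains an alternating word $\ldots-+-+$. If there is a nonzero Ext, in any weight,
from a standard object of one family to a standard object of another, then the alternating word of the first family is smaller than that of the second.
To prove this we transport the Ext class from the lowest weight to the middle one, steering it with powers of the dot $x\in\End(E)$.

Several tools are borrowed. We use the standardization theorem of Dlab and Ringel \cite{DR}, and we transfer the action to a standardization as is done
for Ringel duals in \cite[7.1]{L2}. The filtration on Hom spaces in Section \ref{S_fam} is the one behind the cellular bases of \cite{AST},
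and the counting argument there is in the spirit of \cite{P,S}. Theorem \ref{Thm:duality} rests on an Ext nonvanishing result of Mazorchuk and Ovsienko \cite{MO}.
One natural strengthening remains unproved: we do not know whether a condition on the Grothendieck group alone suffices.

The paper is organized as follows. Section \ref{S_cat} contains preliminaries and the statements. In Section \ref{S_fam} we construct the families,
and in Section \ref{S_filtr} we order them. In Section \ref{S_res} we show that the subquotients are basic and deduce the description of resolutions.
Section \ref{S_dual} treats categories with a duality, and Section \ref{S_open} lists open problems.

\section{Notation}\label{S_not}
The base field $\K$ is arbitrary. In a highest weight category $\Cat$ with poset $\Lambda$ we have the objects
$L(\lambda),\Delta(\lambda),\nabla(\lambda)$ and the subcategories $\Cat^\Delta,\Cat^\nabla$ of standardly and costandardly filtered objects.
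Multiplicities in such filtrations are denoted by $(M:\Delta(\lambda))$ and $(N:\nabla(\lambda))$. For an ideal (lower set) $\Omega\subset\Lambda$,
the Serre subcategory spanned by the $L(\lambda)$, $\lambda\in\Omega$, is $\Cat_\Omega$.

Elements of $\{+,-\}^n$ are called \emph{words}. The weight of a word is the number of minuses minus the number of pluses.
We write $t^i$ for $t$ with the $i$th letter changed, and $s\subset t$ if $t$ has a minus wherever $s$ does.
Reading $-$ as an opening bracket and $+$ as a closing one, we can speak of the \emph{matched pairs} of a word.

Let $\delta_p(t)$ be the number of pluses minus the number of minuses among the last $p$ letters of $t$. For words of the same weight, the
\emph{dominance order} is given by $s\leqslant t$ if $\delta_p(s)\leqslant\delta_p(t)$ for all $p$. Equivalently, for each $j$, the $j$th plus of $s$
is not to the right of the $j$th plus of $t$. The order is generated by moving a minus to the left, and reading words backwards reverses it.
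Let $z_n=\ldots-+-+$ be the alternating word of length $n$ ending in a plus. For $t$ of the same weight as $z_n$, parity gives
\begin{equation}\label{eq:z}
t\geqslant z_n\iff \delta_p(t)\geqslant0\text{ for all }p,\qquad t\leqslant z_n\iff\delta_p(t)\leqslant1\text{ for all }p.
\end{equation}

\section{Categorical actions on highest weight categories}\label{S_cat}
\subsection{Reminder on highest weight categories}
Our abelian categories are $\K$-linear and of finite length, and simple objects have endomorphism ring $\K$. We allow highest weight categories
of two kinds. The first are those with enough projectives and injectives, as in \cite[4.1]{L2}. The second are the lower finite ones, where $\Lambda$ is a union of finite ideals $\Omega$
and each $\Cat_\Omega$ is the module category of a quasi-hereditary algebra. The following facts are standard in both cases, see \cite{BS} and \cite[4.1]{L2}.
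\begin{itemize}
\item[(H1)] $\dim\Ext^i(\Delta(\lambda),\nabla(\mu))=\delta_{i0}\delta_{\lambda\mu}$. An object $M$ is in $\Cat^\Delta$ if and only if $\Ext^1(M,\nabla(\mu))=0$
for all $\mu$, and dually. If $\Ext^i(\Delta(\lambda),\Delta(\mu))\neq0$ for some $i\geqslant 0$, then $\lambda\leqslant\mu$.
\item[(H2)] Refine the order to a linear one. Each $M\in\Cat^\Delta$ has a functorial filtration whose layers are the objects
$\Delta(\mu)^{\oplus(M:\Delta(\mu))}$, with larger labels lying deeper. Each $N\in\Cat^\nabla$ has a similar filtration with smaller labels lying deeper.
A nilpotent endomorphism acts by zero on every layer of multiplicity one.
\item[(H3)] For $M\in\Cat^\Delta$, $N\in\Cat^\nabla$, let $\Hom_\Omega(M,N)$ be the space of morphisms with image in $\Cat_\Omega$. If $\mu$ is maximal in the ideal $\Omega$, then, functorially,
\[\Hom_\Omega(M,N)/\Hom_{\Omega\setminus\{\mu\}}(M,N)\cong\Hom(M,\nabla(\mu))\otimes\Hom(\Delta(\mu),N).\]
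\item[(H4)] For ideals $\Omega'\subset\Omega$, the quotient $\Cat_\Omega/\Cat_{\Omega'}$ is a highest weight category. The left adjoint $\pi^!$ of the quotient functor $\pi$
is exact on standardly filtered objects and sends standards to standards. We have $\Ext^i_\Cat(\Delta(\lambda),N)=\Ext^i(\pi\Delta(\lambda),\pi N)$ for
$\lambda\in\Omega\setminus\Omega'$, $N\in\Cat_\Omega$.
\end{itemize}
The \emph{coarsest order} on $\Lambda$ is generated by the relations $\lambda\leqslant\mu$ for which $L(\lambda)$ occurs in $\Delta(\mu)$ or in $\nabla(\mu)$.
The category is highest weight, with the same standard objects, for every order that contains it.

\subsection{Reminder on $\sl_2$-categorifications}
A categorical $\sl_2$-action is understood as in \cite{CR}. Thus $\Cat=\bigoplus_w\Cat_w$, and $E,F$ are biadjoint functors that change $w$ by $+2$ and $-2$, and
induce a locally finite action of $\sl_2$ on the rational Grothendieck group. We use the nil Hecke form of the remaining data, see \cite{R}.
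There is a nilpotent $x\in\End(E)$, and the nil affine Hecke algebra $\NH_k$ acts on $E^k$. Its polynomial generator $x_i$ is $x$ on the copy of $E$ that is applied $i$th.
The algebra $\NH_k$ is the algebra of $k!\times k!$ matrices over the symmetric polynomials, so that $E^k\cong(E^{(k)})^{\oplus k!}$.
The product of $x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$ and the longest Demazure operator is, up to a sign, a primitive idempotent. Hence
\begin{equation}\label{eq:unit}
\text{the two-sided ideal of $\NH_k$ generated by $x_1^{k-1}$ is all of $\NH_k$.}
\end{equation}
By \cite[Theorem 5.27]{CR}, on $\Cat_w$ we have
\begin{equation}\label{eq:comm}
FE\oplus\Id^{\oplus\max(w,0)}\cong EF\oplus\Id^{\oplus\max(-w,0)}.
\end{equation}
For $w\leqslant0$ the copies of $\Id$ map to $FE$ by the unit followed by $Fx^j$, $0\leqslant j<-w$. Iterating (\ref{eq:comm}), we get on $\Cat_{-w}$
\begin{equation}\label{eq:commk}
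FE^k\oplus(E^{k-1})^{\oplus\alpha}\cong E^kF\oplus(E^{k-1})^{\oplus\beta}\quad\text{for some $\alpha,\beta$ with }\beta-\alpha=k(w-k+1).
\end{equation}
Finally, let $L$ be simple and let $h$ be maximal with $E^hL\neq0$. By \cite[Proposition 5.20]{CR}, $E^{(h)}L$ is simple, and it determines $L$ once $h$ is given. The same holds for $F$.

\subsection{Main results}
Following \cite{L2}, a \emph{basic categorification of size $n$} is a highest weight category with poset $(\{+,-\}^n,\leqslant)$, together with a categorical action that preserves
standardly filtered objects and satisfies
\begin{equation}\label{eq:cube}
[E\Delta(t)]=\sum_{i:\,t_i=+}[\Delta(t^i)],\qquad[F\Delta(t)]=\sum_{i:\,t_i=-}[\Delta(t^i)].
\end{equation}
For an arbitrary action on a highest weight category, consider the following conditions.
\begin{itemize}
\item[(A1)] $E$ and $F$ preserve $\Cat^\Delta$.
\item[(A2)] $(E\Delta(\lambda):\Delta(\mu))=(F\Delta(\mu):\Delta(\lambda))$ for all $\lambda,\mu\in\Lambda$.
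\end{itemize}
By (H1) and adjunction, (A1) implies that $E,F$ preserve $\Cat^\nabla$ and that
\begin{equation}\label{eq:adj}
\begin{split}
(E\Delta(\lambda):\Delta(\mu))&=(F\nabla(\mu):\nabla(\lambda)),\\
(F\Delta(\mu):\Delta(\lambda))&=(E\nabla(\lambda):\nabla(\mu)).
\end{split}
\end{equation}
In particular, (A2) follows from (A1) if $[\Delta(\lambda)]=[\nabla(\lambda)]$ for all $\lambda$.

\begin{Thm}\label{Thm:main}
For a categorical $\sl_2$-action on a highest weight category $\Cat$, the following are equivalent.
\begin{itemize}
\item[(a)] Conditions (A1) and (A2) hold.
\item[(b)] There are a partition $\Lambda=\bigsqcup_{a\in\mathfrak{A}}\Lambda_a$, bijections $\sigma_a:\{+,-\}^{n_a}\to\Lambda_a$ and a partial order $\preceq$ on $\mathfrak{A}$
with the following properties. The sets $\bigcup_{b\preceq a}\Lambda_b$ and $\bigcup_{b\prec a}\Lambda_b$ are ideals for the coarsest order. The corresponding subcategories
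$\Cat_{\preceq a},\Cat_{\prec a}$ are stable under $E,F$. The quotient $\Cat_a:=\Cat_{\preceq a}/\Cat_{\prec a}$, labeled by means of $\sigma_a$, is a basic categorification of size $n_a$.
\end{itemize}
\end{Thm}

The implication (b)$\Rightarrow$(a) is easy. The functor $\pi:\Cat_{\preceq a}\to\Cat_a$ commutes with $E,F$, hence so does $\pi^!$ by biadjointness, and
(H4) transports (\ref{eq:cube}) to $\Cat$. The converse is proved in Sections \ref{S_fam}--\ref{S_res}.

By a \emph{duality} on $\Cat$ we mean a $\K$-linear equivalence $D:\Cat^{opp}\to\Cat$ with $DL(\lambda)\cong L(\lambda)$ for all $\lambda$.

\begin{Thm}\label{Thm:duality}
Let $\Cat$ be a highest weight category with a categorical $\sl_2$-action and a duality $D$ such that $DE\cong ED$. Assume that $\Lambda$ is a union of finite ideals $\Omega$
for which $\Cat_\Omega$ is stable under $F$. Then (A1) and (A2) hold, and hence so does (b) of Theorem \ref{Thm:main}.
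\end{Thm}

\subsection{Examples}
The highest weight categorifications of \cite{L1} and of \cite{L2} satisfy (A1) and (A2) by definition. So Theorem \ref{Thm:main} contains the family filtration of
\cite[5.4]{L2}, and extends it to the categorifications of \cite{L1}. The finiteness assumption of Theorem \ref{Thm:duality} holds if $\Lambda$ is finite. It also holds, for the coarsest order, if $\Cat$ is lower finite with weights bounded below,
or if $\Cat=\bigoplus_{m\geqslant0}\Cat(m)$, each $\Cat(m)$ has finitely many simples, and $F$ lowers $m$.

Let us show that (A2) cannot be omitted from Theorem \ref{Thm:main}, nor the duality from Theorem \ref{Thm:duality}. Let $\Cat_0$ be the category of representations
of the cycle $1\to2\to3\to1$ on which the path $3\to1\to2$ vanishes. The indecomposable projectives are uniserial, with factors $(1,2,3,1)$, $(2,3,1)$, $(3,1)$.
This is a highest weight category for $1<2<3$, with $\Delta(1),\Delta(2)$ simple and $\Delta(3)$ projective. The first projective $P$ is also the injective hull of $L(1)$,
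and $\End(P)=\K[\xi]/(\xi^2)$. Let $\Cat_{\pm2}$ be the category of vector spaces, and let $E,F$ be given by the biadjoint functors $P\otimes\bullet$ and $\Hom(P,\bullet)$.
Let $x$ be $\xi$ on $E|_{\Cat_{-2}}$ and $-\xi$ on $E|_{\Cat_0}$. Then $E^2\K=\K[x_1,x_2]/(x_1+x_2,x_1x_2)$ is an $\NH_2$-module, and we get a categorical action satisfying (A1).
But $E\K=P$ has three standard factors, whereas (b) would allow only two.

\section{Family structures}\label{S_fam}
From now until the end of Section \ref{S_res} we assume (A1) and (A2).

\subsection{The graph of an action}
Put $e_{\mu\lambda}=(E\Delta(\lambda):\Delta(\mu))$. All four multiplicities in (\ref{eq:adj}) equal $e_{\mu\lambda}$. Join $\lambda$ to $\mu$ by $e_{\mu\lambda}$ edges.
If $e_{\mu\lambda}>0$, we call $\mu$ an \emph{upper neighbor} of $\lambda$, and $\lambda$ a \emph{lower neighbor} of $\mu$. The connected components $\Lambda_a$, $a\in\mathfrak{A}$, of this graph
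are called \emph{families}. By (\ref{eq:comm}),
\begin{equation}\label{eq:updown}
\sum_\mu e_{\mu\lambda}e_{\mu\lambda'}-\sum_\nu e_{\lambda\nu}e_{\lambda'\nu}=-\wt(\lambda)\delta_{\lambda\lambda'}.
\end{equation}

\begin{Prop}\label{Prop:fam}
For each family there is an increasing bijection $\sigma_a:\{+,-\}^{n_a}\to\Lambda_a$ under which (\ref{eq:cube}) holds.
\end{Prop}

\subsection{Proof of Proposition \ref{Prop:fam}}
Since every object is killed by a power of $F$, the family contains a vertex $v$ without lower neighbors. Then $F\Delta(v)=F\nabla(v)=0$ and $\wt(v)=-n$ with $n\geqslant0$.
The vertices reached from $v$ by $k$ upward steps form the $k$th \emph{level}.

{\it Step 1. The first level.} By (\ref{eq:comm}) and adjunction, the space $H=\Hom(E\Delta(v),E\nabla(v))$ has basis $x^j\circ Ec$, $0\leqslant j<n$, where $c:\Delta(v)\to\nabla(v)$ is nonzero.
As $x^j\circ Ec=Ec\circ x^j$, the left and right actions of $x$ on $H$ agree, and $H\cong\K[x]/(x^n)$.

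Let $\mu$ be an upper neighbor of $v$. By (H3), $H$ has a subquotient that is a tensor product of two spaces of dimension $e_{\mu v}$, and on which $x\otimes1=1\otimes x$.
So $x$ acts on it by a scalar, necessarily zero. Since $H$ is uniserial, $e_{\mu v}=1$. Thus $v$ has $n$ upper neighbors. The submodules $\Hom_\Omega\subset H$ form a chain,
they are compatible with intersections of ideals, and $\dim\Hom_\Omega$ is the number of upper neighbors in $\Omega$. Taking principal ideals, we see that any two upper neighbors are comparable in $\Lambda$.
Denote them by $\{1\}>\{2\}>\dots>\{n\}$. By (\ref{eq:updown}) with $\lambda=v$, they have no lower neighbors except $v$.

{\it Step 2. The graph is a cube.} Let $k\geqslant1$. Assume that the levels $0,\ldots,k$ have been identified with the subsets of $\{1,\ldots,n\}$ of size at most $k$, so that the edges going down from these vertices are
simple and are exactly the removals of one element. Call two $k$-subsets \emph{adjacent} if they share $k-1$ elements. For $\lambda$ of level $k$, (\ref{eq:updown}) says that
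\[\sum_\mu e_{\mu\lambda}e_{\mu\lambda'}=\begin{cases}n-k,&\lambda'=\lambda,\\1,&\lambda'\text{ is a $k$-subset adjacent to }\lambda,\\0,&\text{for all other }\lambda'\in\Lambda.\end{cases}\]
So, for $\mu$ of level $k+1$, the set $N(\mu)$ of lower neighbors consists of pairwise adjacent $k$-subsets.

Let $\lambda\in N(\mu)$, $i\in\lambda$ and $\nu=\lambda\setminus\{i\}$. The nonzero $\NH_2$-module $\Hom(E^2\Delta(\nu),\nabla(\mu))$ is filtered by the spaces
$\Hom(E\Delta(\lambda'),\nabla(\mu))$, where $\lambda'$ runs over the upper neighbors of $\nu$. By (H2), $x_1$ acts by zero on each layer. By (\ref{eq:unit}), it does not act by zero on the module.
Hence $N(\mu)$ contains some $\lambda'\neq\lambda$ with $\lambda'\supset\nu$.

It follows that $|N(\mu)|\geqslant k+1\geqslant2$. The displayed formula now shows that all edges going down from $\mu$ are simple. So $\lambda$ has $n-k$ upper neighbors $\mu$.
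The sets $N(\mu)\setminus\{\lambda\}$ partition the $k(n-k)$ subsets adjacent to $\lambda$, so each of them has exactly $k$ elements. These have the form
$(\lambda\setminus\{i\})\cup\{j_i\}$, $i\in\lambda$, and since they are pairwise adjacent, all $j_i$ coincide. Thus $N(\mu)$ consists of the $k$-subsets of a $(k+1)$-set.
Every $(k+1)$-set occurs for exactly one $\mu$, because two adjacent subsets have exactly one common upper neighbor. This completes the induction.
The resulting cube is closed under taking neighbors, so it is the whole family. Identifying a word with the set of positions of its minuses, we get (\ref{eq:cube}).

{\it Step 3. The order.} We must show that $S\cup\{i\}>S\cup\{j\}$ for $i<j$ outside $S$. A partial order is the intersection of its linear refinements, so we may assume that the order is linear.
We use induction on $|S|$, with Step 1 as the base. Fix $S$ and $i<j<l$ outside $S$, and abbreviate $S\cup\{i\}$ to $i$, $S\cup\{i,j\}$ to $ij$, and so on.
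It is enough to deduce $ij>il>jl$ from $i>j>l$.

Put $M=E\Delta(S)$, $N=F\nabla(ijl)$ and
\[V=\Hom(EM,N)=\Hom(E^3\Delta(S),\nabla(ijl)).\]
This is a six-dimensional $\NH_3$-module on which the $x_r$ are nilpotent. So, as a module over $\K[x_1,x_2,x_3]$, it is the coinvariant algebra of $S_3$. In particular,
\[\dim x_1^2V=\dim x_3^2V=2,\qquad x_1^2+x_1x_3+x_3^2=0\text{ on }V.\]
The filtration of $M$ gives $0\subset V^1\subset V^2\subset V$ with two-dimensional layers, corresponding to $l,j,i$ in this order. The filtration of $N$ gives $0\subset W^1\subset W^2\subset V$
with two-dimensional layers, corresponding to $ij,il,jl$ arranged in increasing order. By (H2), $x_1$ kills the layers of the first filtration and $x_3$ kills those of the second. Therefore
\[V^1=x_1^2V\subset x_3V\subset W^2,\qquad W^1=x_3^2V\subset x_1V\subset V^2.\]
The bifunctor $\Hom(E\bullet,\bullet)$ is exact on $\Cat^\Delta\times\Cat^\nabla$. So the image of $V^1$ in $V/W^2$ is $\Hom(E\Delta(l),\nabla(\rho))$, where $\rho$ is the largest of the three pairs.
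This image is zero, hence $l\notin\rho$ and $\rho=ij$. In the same way $W^1\subset V^2$ shows that the smallest pair does not contain $i$, so it is $jl$. \qed

\section{Family filtration}\label{S_filtr}
This section uses only (A1) and the conclusion of Proposition \ref{Prop:fam}.

\subsection{Cube categories}
By a \emph{cube category} we mean a category with an action as in the definition of a basic categorification, except that the highest weight order is only required to be some linear order $\trianglelefteq$ refining the dominance order.
We need a small part of the description of its crystal. Since \cite{L1} makes stronger assumptions on the order, we include a proof.

\begin{Lem}\label{Lem:lowest}
Let $L(u)$ be a simple object of weight $-w$ in a cube category, with $FL(u)=0$. Then all minuses of $u$ are matched, so $u$ has $w$ unmatched pluses.
If $u^\sharp$ is obtained by changing them to minuses, then $E^{(w)}L(u)=L(u^\sharp)$.
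\end{Lem}
\begin{proof}
Identify the rational Grothendieck group with $(\Q^2)^{\otimes n}$, the classes of standards being the monomials in $v_+,v_-$. For a word $t$, let $c(t)$ be the tensor with the invariant
$v_-\otimes v_+-v_+\otimes v_-$ at each matched pair and $v_{t_i}$ at each unmatched position $i$, as in \cite{FK}. Both $c(t)$ and $[L(t)]$ have $\trianglelefteq$-leading term $t$.

Let $U$ be the set of words of weight $-w$ with all minuses matched. For $t\in U$ we have $fc(t)=0$ and $e^{(w)}c(t)=c(t^\sharp)$. Since $|U|=\binom{n}{r}-\binom{n}{r-1}$ with $r=(n-w)/2$,
these $c(t)$ form a basis of $\ker f$ in weight $-w$. The classes of the simples killed by $F$ form another basis. Indeed, suppose that a combination of simples lies in $\ker f$, and let $h$ be maximal such that
$F^h$ does not kill one of them. If $h>0$, then $f^{(h)}$ sends the combination to a nontrivial combination of distinct simples, which is impossible.

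Comparing leading terms, we see that the simples killed by $F$ are the $L(t)$, $t\in U$, and that $[L(t)]$ is a combination of the $c(t')$ with $t'\in U$, $t'\trianglelefteq t$.
Applying $e^{(w)}$, we find that the simple object $E^{(w)}L(t)$ is $L(\theta(t)^\sharp)$ for some $\theta(t)\in U$ with $\theta(t)\trianglelefteq t$. The map $\theta:U\to U$ is injective, hence it is the identity.
\end{proof}

Keep this notation, and number the unmatched pluses of $u$ by $1,\ldots,w$ \emph{from right to left}. For $I\subset\{1,\ldots,w\}$, let $u_I$ be obtained by changing those with numbers in $I$ to minuses.
An object $M$ is a \emph{descendant of $L(u)$ of type $I$} if it is a quotient of $\Delta(u_I)$ and a subquotient of $E^{|I|}L(u)$. For $p\notin I$, the \emph{depth} of $p$ relative to $I$
is the number of elements of $\{1,\ldots,p-1\}\setminus I$.

Let $M$ be such a descendant, with $m:=w-|I|\geqslant1$. The filtration (H2) of $E\Delta(u_I)$ induces a filtration of $EM$. Its layers are quotients of the objects $\Delta((u_I)^i)$,
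positions $i$ further to the left give deeper layers, and $x$ acts by zero on each layer. Call a layer \emph{essential} if $E^{m-1}$ does not kill it.

\begin{Lem}\label{Lem:layers}
Every essential layer is a descendant of type $I\cup\{p\}$ for some $p\notin I$. For $0\leqslant j<m$, the filtration has a term $G^j$ such that $E^{m-1}$ kills the composition
$EM\xrightarrow{x^j}EM\to EM/G^j$, and such that $p$ has depth at least $j$ for all essential layers of $G^j$.
\end{Lem}
\begin{proof}
Let $M_1$ be an essential layer, a quotient of $\Delta(t)$ with $t=(u_I)^i$. The nonzero object $E^{m-1}M_1$ is a quotient of $E^{m-1}\Delta(t)$, so it has a simple quotient $L(t')$ with $t\subset t'$.
It is also a subquotient of $E^wL(u)$, so $t'=u^\sharp$ by Lemma \ref{Lem:lowest}. Thus $i$ is an unmatched position of $u$, which proves the first claim.

Let $G^j$ be the term whose top layer corresponds to the element $p\notin I$ of depth $j$. Then $EM/G^j$ has at most $j$ essential layers. So $E^{m-1}(EM/G^j)$ has a filtration with at most $j$ nonzero layers,
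each killed by $E^{m-1}x$.
\end{proof}

\subsection{Standardization of a family}
Let $\mathcal{E}_a\subset\Cat$ be the exact category of objects filtered by the $\Delta(\lambda)$, $\lambda\in\Lambda_a$. We use the following theorem of Dlab and Ringel \cite[Theorem 2]{DR}.
Take a finite family of objects of a $\K$-linear abelian category, indexed by a poset. Assume that their endomorphism rings are $\K$, that the Hom and $\Ext^1$ spaces between them are finite-dimensional,
and that non-invertible morphisms and extensions go strictly upwards in the poset. Then the objects filtered by this family form an exact category equivalent to the category of standardly filtered modules over a quasi-hereditary algebra with the same poset.

Thus $\mathcal{E}_a\cong\A_a^\Delta$ for a highest weight category $\A_a$. Let $P_a(s)\in\mathcal{E}_a$ correspond to the projective cover of $L(s)$. The labels of its standard factors are $\geqslant\sigma_a(s)$.
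The functors $E,F$ are exact and biadjoint on $\mathcal{E}_a$, so they preserve its projective objects. Using projective presentations, we extend them to $\A_a$, together with the adjunctions and the action of $\NH_k$.
By Proposition \ref{Prop:fam}, $\A_a$ becomes a cube category, after refining its order linearly.

We can also apply the theorem to the same objects viewed in $\Cat^{opp}$, with the opposite order. This gives $\mathcal{E}_a^{opp}\cong\B_a^\Delta$. Label the standard object $\Delta(\sigma_a(t))$ of $\B_a$
by the word $t$ \emph{read backwards}. Then $\B_a$ is a cube category too. Let $T_a(t)\in\mathcal{E}_a$ correspond to the projective cover of this standard object. The labels of its standard factors are $\leqslant\sigma_a(t)$.
Every object of $\mathcal{E}_a$ has a finite resolution by sums of the $P_a(s)$, and a finite coresolution by sums of the $T_a(t)$.

\subsection{Moving an extension to the middle weight}
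Fix $a,b\in\mathfrak{A}$, possibly equal, and $d\geqslant0$. Let $P$ run over finite sums of the $P_a(s)$, and $T$ over finite sums of the $T_b(t)$. An \emph{invariant system} is a collection of subspaces
$\J(P,T)\subset\Ext^d_\Cat(P,T)$ that is closed under composition with morphisms $P'\to P$ and $T\to T'$, and under the functors $E,F$. It is then preserved by the adjunction isomorphisms.

\begin{Prop}\label{Prop:key}
If $\J$ is a nonzero invariant system, then $\J(P_a(s),T_b(t))\neq0$ for some $s\geqslant z_{n_a}$ and $t\leqslant z_{n_b}$.
\end{Prop}
\begin{proof}
{\it Step 1.} Let $-w$ be the lowest weight in which $\J$ is nonzero. In positive weights $\Id$ is a summand of $EF$, so $F$ kills no nonzero class there. Hence $w\geqslant0$.

We claim that $E^wc\neq0$ for each nonzero $c\in\J(P,T)$ of weight $-w$. Otherwise there is $k$, $1\leqslant k\leqslant w$, with $c':=E^{k-1}c\neq0$ and $E^kc=0$.
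Since $Fc=0$, (\ref{eq:commk}) identifies the classes $0\oplus c'^{\oplus\alpha}$ and $0\oplus c'^{\oplus\beta}$. These classes induce linear maps from $\Hom(E^{k-1}P,\bullet)$ to $\Ext^d(E^{k-1}P,\bullet)$.
Their ranks are $\alpha r$ and $\beta r$, where $r>0$ is the rank for $c'$. This contradicts $\beta>\alpha$.

{\it Step 2.} Write $\A_a=A\text{-mod}$ and $\B_b=B\text{-mod}$. We regard $\J$ as an $A\otimes B$-module, so that $\J(P,T)=\Hom(P\boxtimes T,\J)$. For $0\leqslant k\leqslant w$, let $\bar\J_k$ be the quotient of the weight
$-w+2k$ part of $\J$ by the submodule of classes killed by $E^{w-k}$. For $k<w$, the operation $c\mapsto Ec$ descends to an injective operation from $\bar\J_k$ to $\bar\J_{k+1}$.
Using projective presentations, we extend it to arbitrary $M\in\A_a$, $N\in\B_b$. We obtain natural injective maps
\[E:\Hom(M\boxtimes N,\bar\J_k)\to\Hom(EM\boxtimes EN,\bar\J_{k+1}).\]
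Natural transformations of $E^m$ commute with Ext classes. So $Ec\circ(x\boxtimes1)=Ec\circ(1\boxtimes x)$, and the elements $h\in\NH_m$ with $E^mc\circ(h\boxtimes1)=0$ form a two-sided ideal.
By (\ref{eq:unit}), for each nonzero $c:M\boxtimes N\to\bar\J_k$ and $m=w-k\geqslant1$, we get
\begin{equation}\label{eq:nonvanish}
E^{m-1}\bigl(Ec\circ(x^j\boxtimes x^{j'})\bigr)\neq0\quad\text{whenever }j+j'=m-1.
\end{equation}

By Step 1, $\bar\J_0$ is the whole weight $-w$ part of $\J$. Choose a simple submodule $L(u)\boxtimes L(u')$ in it. If $FL(u)\neq0$, then $EP$ maps onto $L(u)$ for some projective $P$ of weight $-w-2$.
Then $\J(P,FT)\cong\J(EP,T)\neq0$ for some $T$, contrary to the choice of $w$. So $FL(u)=0$, and likewise $FL(u')=0$. Lemmas \ref{Lem:lowest} and \ref{Lem:layers} therefore apply to both factors.

{\it Step 3.} Let $c:M\boxtimes N\to\bar\J_k$ be nonzero, where $k<w$ and $M,N$ are descendants of $L(u),L(u')$ of types $I,J$ of size $k$. Put $m=w-k$, and let $j,j'\geqslant 0$ satisfy $j+j'=m-1$. We claim that there is a nonzero map
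$M_1\boxtimes N_1\to\bar\J_{k+1}$, where $M_1,N_1$ are descendants of types $I\cup\{p\}$, $J\cup\{q\}$, with $p$ of depth at least $j$ and $q$ of depth at least $j'$.

Let $G^j\subset EM$ and $G'^{j'}\subset EN$ be as in Lemma \ref{Lem:layers}. By (\ref{eq:nonvanish}), the restriction of $Ec$ to $G^j\boxtimes G'^{j'}$ is nonzero. Choose a minimal pair of filtration terms
$G\subset G^j$, $G'\subset G'^{j'}$ such that $Ec$ is nonzero on $G\boxtimes G'$. By minimality, this restriction factors through the product $M_1\boxtimes N_1$ of the top layers of $G$ and $G'$.
A nonzero map to $\bar\J_{k+1}$ is not killed by $E^{m-1}$, so both layers are essential. Lemma \ref{Lem:layers} gives the claim.

{\it Step 4.} Write $w=2l+\epsilon$ with $\epsilon\in\{0,1\}$. Starting from $L(u)\boxtimes L(u')$, apply Step 3 exactly $l$ times. At the $r$th application take
\[j=2(l-r)+1,\qquad j'=r-1+\epsilon,\]
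which is allowed since $j+j'=w-r$. We end with a nonzero map $M\boxtimes N\to\bar\J_l$, where $M,N$ are descendants of some types $I,J$. The head of $M\boxtimes N$ is simple, so $L(u_I)\boxtimes L(u'_J)$ is a composition factor of $\J$.
In other words, $\J(P_a(s),T_b(t))\neq0$, where $s=u_I$ and $t$ is $u'_J$ read backwards. Both words have weight $-\epsilon$, as do $z_{n_a}$ and $z_{n_b}$.

The $r$th element added to $I$ is at least $2(l-r+1)$. Therefore
\[p-2\,|I\cap\{1,\ldots,p\}|\geqslant0\quad\text{for all }p.\]
Next, suppose that $J$ has $i\geqslant1$ elements in $\{1,\ldots,q\}$. The last of them was added at some step $r\geqslant i$, and its depth was then at most $q-i$. So $q-i\geqslant i-1+\epsilon$. Thus
\[q-2\,|J\cap\{1,\ldots,q\}|\geqslant\epsilon-1\quad\text{for all }q,\]
the case $i=0$ being trivial. The left-hand sides of these inequalities are the contributions of the unmatched positions of $u,u'$ to the sums $\delta$ over final segments of $u_I,u'_J$.
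The matched positions contribute a nonnegative amount, since a final segment containing a matched minus contains its plus as well.
Hence $\delta_p(s)\geqslant0$ and $\delta_p(t)=\epsilon-\delta_{n_b-p}(u'_J)\leqslant1$ for all $p$. It remains to apply (\ref{eq:z}).
\end{proof}

\subsection{Filtration}\label{SS_filtr}
Write $a\to b$ if $\Ext^i(\Delta(\lambda),\Delta(\mu))\neq0$ for some $i\geqslant0$, $\lambda\in\Lambda_a$, $\mu\in\Lambda_b$. Let $\preceq$ be the transitive closure of this relation.

\begin{Prop}\label{Prop:filtr}
If $a\to b$, then $\sigma_a(z_{n_a})\leqslant\sigma_b(z_{n_b})$. Hence $\preceq$ is a partial order. If $\mathfrak{A}'\subset\mathfrak{A}$ is an ideal for $\preceq$, then $\Omega=\bigcup_{a\in\mathfrak{A}'}\Lambda_a$
is an ideal for the coarsest order, and $\Cat_\Omega$ is stable under $E,F$.
\end{Prop}
\begin{proof}
Resolve $\Delta(\lambda)$ in $\mathcal{E}_a$ and coresolve $\Delta(\mu)$ in $\mathcal{E}_b$. We see that, for some $d$, the invariant system of all classes in $\Ext^d(P,T)$ is nonzero.
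Take $s,t$ as in Proposition \ref{Prop:key}. There are standard factors $\Delta(\lambda')$ of $P_a(s)$ and $\Delta(\mu')$ of $T_b(t)$ with $\Ext^d(\Delta(\lambda'),\Delta(\mu'))\neq0$. By (H1) and Proposition \ref{Prop:fam},
\[\sigma_a(z_{n_a})\leqslant\sigma_a(s)\leqslant\lambda'\leqslant\mu'\leqslant\sigma_b(t)\leqslant\sigma_b(z_{n_b}).\]

Now let $\mu\in\Omega$ and $\lambda\notin\Omega$. Let $P(\lambda)$ be the projective cover of $L(\lambda)$, taken in a finite ideal containing $\lambda,\mu$ if $\Cat$ is lower finite.
There is no Hom or $\Ext^1$ from a standard labeled outside $\Omega$ to one labeled in $\Omega$. So the standard factors of $P(\lambda)$ with labels in $\Omega$ can be moved to the top.
The head of $P(\lambda)$ is $L(\lambda)$, so there are no such factors. Consequently $\Hom(P(\lambda),\nabla(\mu))=\Hom(P(\lambda),\Delta(\mu))=0$, which shows that $\Omega$ is an ideal for the coarsest order.
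Finally, $EL(\mu)$ and $FL(\mu)$ are quotients of objects filtered by standards from the family of $\mu$, so they lie in $\Cat_\Omega$.
\end{proof}

\section{Basic subquotients and projective resolutions of standards}\label{S_res}
\subsection{The order inside a family}
By Proposition \ref{Prop:filtr}, the quotient $\Cat_a=\Cat_{\preceq a}/\Cat_{\prec a}$ is defined and inherits the action. It is a cube category. To finish the proof of Theorem \ref{Thm:main}, we must show that
its coarsest order is contained in the dominance order. In this subsection we replace $\Cat$ by $\Cat_a$ and put $n=n_a$. The objects $P_a(s)$, $T_a(t)$ are now the indecomposable projectives $P(s)$ and tiltings $T(t)$.

\begin{Lem}\label{Lem:faithful}
Let $g$ be a nonzero morphism between standardly filtered objects of weight $n-2p$. Then $E^pg\neq0$.
\end{Lem}
\begin{proof}
A standardly filtered object is a quotient of a projective and a subobject of a tilting. So it is enough to consider morphisms $P\to T$. Let $\J$ consist of those that, in each weight $n-2p$, are killed by $E^p$.
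This system is clearly closed under $E$. It is closed under $F$ by (\ref{eq:commk}) with $k=p+1$.

If $\J\neq0$, then $\J(P(s),T(t))\neq0$ for some $s\geqslant z_n\geqslant t$, by Proposition \ref{Prop:key}. But $\Hom(P(s),T(t))\neq0$ implies $s\trianglelefteq t$, so $s=t=z_n$.
The space $\Hom(P(z_n),T(z_n))$ is spanned by a morphism with image $\Delta(z_n)$, and by (\ref{eq:cube}) this object is not killed by the relevant power of $E$. We get a contradiction.
\end{proof}

\begin{Lem}\label{Lem:dom}
If $\Hom(\Delta(s),\Delta(t))\neq0$, then $s\leqslant t$.
\end{Lem}
\begin{proof}
We use induction on the number $p$ of pluses. For $p\leqslant1$ the dominance order is linear, so it coincides with $\trianglelefteq$. Let $p\geqslant2$ and let $g:\Delta(s)\to\Delta(t)$ be nonzero.
The objects $E^{(p)}\Delta(s)$, $E^{(p)}\Delta(t)$ are simple, so $E^pg$ is an isomorphism by Lemma \ref{Lem:faithful}.

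Put $\mathbb{V}=E^{(p-1)}$. The object $\mathbb{V}E\Delta(s)$ has length $p$, and the filtration (H2) of $E\Delta(s)$ gives a composition series of it, with $\mathbb{V}x$ acting by zero on the layers.
By (\ref{eq:unit}), $(\mathbb{V}x)^{p-1}\neq0$. So this series consists of the kernels of the powers of $\mathbb{V}x$. The same holds for $t$. Thus $\mathbb{V}Eg$ is an isomorphism of filtered objects.

Let $G_j\subset E\Delta(s)$ and $G'_j\subset E\Delta(t)$ be the filtration terms with $j$ layers. The morphism $G_j\to E\Delta(t)/G'_j$ induced by $Eg$ is killed by $\mathbb{V}$, so it vanishes by Lemma \ref{Lem:faithful}.
Therefore $Eg$ preserves the filtrations, and the maps it induces on the layers are nonzero. By induction, for every $j$, changing the $j$th plus of both $s$ and $t$ gives words $s'\leqslant t'$.
This means that, for $i\neq j$, the $i$th plus of $s$ is not to the right of the $i$th plus of $t$. Taking $j=1$ and $j=2$, we get $s\leqslant t$.
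\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By (\ref{eq:adj}), $\Cat^{opp}$ is a cube category with the same labels. So Lemma \ref{Lem:dom} also shows that $\Hom(\nabla(t),\nabla(s))\neq0$ implies $s\leqslant t$.
Suppose that $t$ covers $s$ in the coarsest order. Then $L(s)$ occurs in $\Delta(t)$ or in $\nabla(t)$. In the first case $s$ is maximal, for the coarsest order, among the labels occurring in the radical of $\Delta(t)$. A nonzero map from $P(s)$ to this radical then factors through $\Delta(s)$, so
$\Hom(\Delta(s),\Delta(t))\neq0$. The second case is dual. In both cases $s\leqslant t$, and so $\Cat_a$ is basic.
\end{proof}

\subsection{Resolutions}
We return to the original category $\Cat$.

\begin{Thm}\label{Thm:ext}
Let $\Cat$ satisfy (A1) and (A2), or the assumptions of Theorem \ref{Thm:duality}. Let $\lambda=\sigma_a(t)$ and $\mu=\sigma_b(s)$. If $a\not\preceq b$, then $\Ext^i(\Delta(\lambda),L(\mu))=0$ for all $i$.
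If $a=b$, then this space is one-dimensional when $t$ is obtained from $s$ by interchanging the two letters in exactly $i$ of the matched pairs of $s$, and is zero otherwise.
\end{Thm}
When $\Cat$ has enough projectives, this determines all summands of the minimal projective resolution of $\Delta(\lambda)$ that are labeled by the family of $\lambda$.
\begin{proof}
The first claim holds because $\Ext^i(\Delta(\lambda),L(\mu))\neq0$ implies $\lambda\leqslant\mu$ in the coarsest order. For the second, (H4) and Theorem \ref{Thm:main} reduce us to the basic categorification $\Cat_a$.
It is the module category of a split finite-dimensional algebra, with the action given by bimodules. Extending scalars preserves the structure and the dimensions of the Ext spaces, so we may assume that $\K$ is infinite.
For a basic categorification over an infinite field the assertion is \cite[Theorem 6.1]{L2}. That theorem is phrased in terms of divisions $D$ of $t$ with $t^D=s$, and the pairs of such a division are the matched pairs of $s$.
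\end{proof}

\begin{Rem}
By (H4), the other results of \cite{L2} on basic categorifications likewise give the composition multiplicities of standards, and the Hom spaces between them, within a family of $\Cat$.
For infinite $\K$, \cite[Theorem A]{LW} shows that $\Cat_a$ depends only on $n_a$, up to a strongly equivariant equivalence. No general formula for $a\prec b$ can be expected, since every highest weight category carries the zero action, whose families are single points.
\end{Rem}

\section{Categories with a duality}\label{S_dual}
\subsection{A criterion for standard filtrations}
A duality $D$ interchanges $\Delta(\lambda)$ and $\nabla(\lambda)$. The next lemma is due to Mazorchuk and Ovsienko \cite{MO}. We include a short proof.

\begin{Lem}\label{Lem:MO}
Let $\Cat$ be a lower finite highest weight category with a duality. Then $M\in\Cat^\Delta$ if and only if $\Ext^i(M,DM)=0$ for all $i>0$.
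\end{Lem}
\begin{proof}
One direction is (H1). For the other, we may assume that $\Lambda$ is finite and linearly ordered. If $\mu$ is the largest label, then the cone of
$\Delta(\mu)\otimes\RHom(M,\nabla(\mu))^*\to M$ lies in the derived category of $\Cat_{\Lambda\setminus\{\mu\}}$. Iterating, we filter $\RHom(M,DM)$ with layers
\[\RHom(M,\nabla(\mu))\otimes\RHom(\Delta(\mu),DM)\cong\RHom(M,\nabla(\mu))^{\otimes2}.\]
The differentials of the resulting spectral sequence go from larger labels to smaller ones.

If $M\notin\Cat^\Delta$, let $d>0$ be the largest degree such that $\Ext^d(M,\nabla(\mu))\neq0$ for some $\mu$, and take the largest such $\mu$. The term $\Ext^d(M,\nabla(\mu))^{\otimes2}$ has degree $2d$.
There are no terms of higher degree, and the terms with larger labels have degree at most $2d-2$. So this term survives, and $\Ext^{2d}(M,DM)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:duality}}
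From $DE\cong ED$ and biadjointness we get $DF\cong FD$. For $i>0$, adjunction, (\ref{eq:comm}) and (H1) give
\begin{align*}
\Ext^i(E\Delta(\lambda),E\nabla(\lambda))&\cong\Ext^i(\Delta(\lambda),FE\nabla(\lambda))\\
&\cong\Ext^i(\Delta(\lambda),EF\nabla(\lambda))\cong\Ext^i(F\Delta(\lambda),F\nabla(\lambda)).
\end{align*}
By Lemma \ref{Lem:MO}, $E\Delta(\lambda)\in\Cat^\Delta$ if and only if $F\Delta(\lambda)\in\Cat^\Delta$. Call $\lambda$ \emph{bad} if neither holds.

Suppose that bad labels exist. Choose a finite ideal $\Omega$ containing one, with $\Cat_\Omega$ stable under $F$, and let $\mu\in\Omega$ be a bad label of the lowest weight. By (H1) applied in $\Cat_\Omega$, there is $\lambda\in\Omega$ with
\[\Ext^1(\Delta(\mu),E\nabla(\lambda))\cong\Ext^1(F\Delta(\mu),\nabla(\lambda))\neq0.\]
So $E\nabla(\lambda)\notin\Cat^\nabla$. Applying $D$, we see that $\lambda$ is bad. But $\wt(\lambda)=\wt(\mu)-2$, a contradiction.
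This proves (A1). Since $[\Delta(\lambda)]=[\nabla(\lambda)]$ for all $\lambda$, (A2) follows from (\ref{eq:adj}). \qed

\section{Open problems}\label{S_open}
\subsection{A purely numerical criterion}
For $\Lambda$ finite, (A2) makes sense without (A1), as a condition on the matrices of $e$ and $f$ in the standard basis of the Grothendieck group. We do not know whether this condition implies (A1).
A positive answer would remove the assumption $DE\cong ED$ from Theorem \ref{Thm:duality} in the finite case. Our proof uses that assumption in order to apply Lemma \ref{Lem:MO}.

\subsection{Other Lie algebras}
Given a categorical action of a Kac--Moody algebra $\mathfrak{g}$, our results apply to each simple root separately. For $\mathfrak{g}$ of finite type one may ask whether (A1) and (A2), imposed for all simple roots,
force a filtration by tensor product categorifications of minuscule representations. This would require an analog of Proposition \ref{Prop:key} for all roots at once.

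\end{document}
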